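\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,a4wide,hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Prime rings graded by cancellative monoids]{Prime rings graded by cancellative monoids with applications to minimal primes and prime radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the primeness criterion of Passman and of L\"annstr\"om, Lundstr\"om, \"Oinert and Wagner to all rings graded by a cancellative monoid, which need not embed in a group. We also make the criterion quantitative: if the finite cosets occurring in it have at most $n$ elements, then the zero ideal of a graded prime ring is a product of at most $n$ prime ideals. This bound is sharp. As applications we determine (i) the semigroups for which every graded prime ring is prime, and (ii) the semigroups for which the prime radical of every graded ring, or of every graded $\Q$-algebra, is graded.
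\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All rings in this article are associative, and they need not have an identity. Let $M$ be a semigroup. An \emph{$M$-grading} of a ring $S$ is an additive decomposition $S=\bigoplus_{x\in M}S_x$ with $S_xS_y\subseteq S_{xy}$. For $X\subseteq M$ we put $S_X:=\bigoplus_{x\in X}S_x$. A nonzero ring is \emph{prime} if any two nonzero ideals have nonzero product. It is \emph{graded prime} if this holds for graded ideals.

For group gradings, the gap between the two notions comes from finite subgroups. Connell \cite{Connell} showed this for group rings and Passman \cite{Pa84} for unital strongly graded rings. Further classes were treated in \cite{PaCanc,Quinn}. L\"annstr\"om, Lundstr\"om, \"Oinert and Wagner reached the \emph{nearly epsilon-strongly} graded rings, in which $s\in S_xS_{x^{-1}}s\cap sS_{x^{-1}}S_x$ for every $s\in S_x$.

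\begin{thm}[{\cite[Thm.~1.3]{LLOW}}]\label{thm:LLOW}
Let $G$ be a group with identity $e$. A nearly epsilon-strongly $G$-graded ring $S$ fails to be prime exactly when one can find
\begin{enumerate}[{\rm (i)}]
\item a subgroup $H$ of $G$ and a finite normal subgroup $N$ of $H$,
\item an ideal $I$ of $S_e$ with $S_{x^{-1}}IS_x\subseteq I$ for $x\in H$ and $S_{x^{-1}}IS_xI=0$ for $x\notin H$, and
\item nonzero ideals $\tilde A,\tilde B\subseteq IS_N$ of $S_N$ with $\tilde A\tilde B=0$, such that $S_{x^{-1}N}\tilde AS_{xN}\subseteq\tilde A$ and $S_{x^{-1}N}\tilde BS_{xN}\subseteq\tilde B$ for $x\in H$.
\end{enumerate}
\end{thm}

The same authors show in \cite{LLOW2} that for an ordered group every graded prime ring is prime. For gradings by unique product semigroups, see \cite{Bell,JKP}. For an arbitrary cancellative semigroup $M$ and a field $K$, Okni\'nski \cite{Ok} and Clase \cite{Clase} determined when the semigroup algebra $K[M]$ is prime or semiprime. In another direction, Lorenz and Passman \cite{LP} and Cohen and Montgomery \cite{CM} bounded the number of minimal primes by the order of the grading group, when that group is finite.

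We prove one theorem which addresses both directions. Some notation is needed to state it. Let $T$ be the set of nonzero homogeneous elements of $S$, and let $\bar c$ be the degree of $c\in T$. Put $T^1:=T\cup\{1\}$, where $1$ is a formal identity. For $a,c\in S$ we write $a\preceq c$, and say that $c$ \emph{dominates} $a$, if
\[
ucv=0\ \Longrightarrow\ uav=0\qquad\text{for all }u,v\in T^1 .
\]
For $c\in T$ put
\[
Z(c):=\{z\in M\mid cS_zc\ne0\},\qquad D(c):=\{\bar d\mid d\in T,\ c\preceq d\}.
\]
A \emph{$c$-coset} is a finite set $X$ with $\bar c\in X\subseteq D(c)$ such that $|XzX|=|X|$ for every $z\in Z(c)$. For graded prime $S$, let $n(S)$ be the supremum of the sizes of the $c$-cosets, over all $c\in T$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $M$ be a cancellative monoid and let $S$ be any nonzero $M$-graded ring.
\begin{enumerate}[{\rm (1)}]
\item The ring $S$ is not prime if and only if it is not graded prime or there exist
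\begin{enumerate}[{\rm (i)}]
\item a finite set $X\subseteq M$, for which we put $H:=\{z\in M\mid |XzX|=|X|\}$,
\item an element $c\in T$ with $\bar c\in X\subseteq D(c)$ and $cS_zc=0$ for every $z\notin H$, and
\item nonzero elements $a,b\in S_X$ with $a,b\preceq c$ and $aS_Hb=0$.
\end{enumerate}
If $S$ is graded prime, then it is not semiprime if and only if such data exist with $a=b$.
\item Suppose that $S$ is graded prime and that $n:=n(S)$ is finite. Then there are prime ideals $P_1,\dots,P_k$, not necessarily distinct and all disjoint from $T$, such that
\[
P_k\cdots P_1=0\qquad\text{and}\qquad k\le n .
\]
In particular, $S$ has at most $n$ minimal primes, and the $n$th power of its prime radical is zero.
\end{enumerate}
\end{thm}

We make three comments. First, if $M$ is a group and $S$ is graded prime, then every $c$-coset is a coset of a finite subgroup. When $\bar c=e$, the set $X$ is a finite subgroup and $H$ is its normalizer. We recover Theorem~\ref{thm:LLOW} in this way.

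Second, part (2) says something beyond Theorem~\ref{thm:LLOW} already for groups. If the finite subgroups of a group have order at most $n$, then every graded prime ring has at most $n$ minimal primes (Corollary~\ref{cor:group}). We do not know of an earlier proof of this for general infinite groups. The bound is attained for every $n$.

Third, $M$ need not embed in a group, so neither conjugation nor the duality between gradings and actions is available. Cancellativity itself cannot be dropped, as the next result shows. Call a semigroup \emph{torsion-free} if $xy=yx$ and $x^k=y^k$, with $k\ge1$, imply $x=y$. For groups this is the usual notion.

\begin{thm}\label{thm:radical}
Let $M$ be any semigroup.
\begin{enumerate}[{\rm (1)}]
\item The following assertions are equivalent:
\begin{enumerate}[{\rm (a)}]
\item every graded prime $M$-graded ring is prime;
\item the prime radical of every $M$-graded ring is graded;
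\item $M$ is cancellative and torsion-free.
\end{enumerate}
\item The prime radical of every $M$-graded $\Q$-algebra is graded if and only if $M$ is cancellative.
\end{enumerate}
\end{thm}

Part (2) contains Okni\'nski's theorem \cite{Ok} that cancellative semigroup algebras are semiprime in characteristic zero. For the corresponding questions about the Jacobson radical, see \cite{CK,Ke92,Ke96}.

The article is organized as follows. Section~\ref{sec:prel} fixes conventions. In Section~\ref{sec:frames} we construct the groups that replace the finite conjugate center. In Section~\ref{sec:controlled} we attach to a coset of size $n$ a family of ideals in which chains have length at most $n$. In Sections~\ref{sec:delta} and~\ref{sec:hard} we carry out the $\Delta$-method modulo such an ideal. The exchange argument and the unique product argument used there are adapted from Passman \cite[Lem.~3.4, Lem.~4.2]{Pa84}; see also \cite[Sec.~7--8]{LLOW}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The last two sections contain the applications.

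\section{Preliminaries}\label{sec:prel}

\subsection{Groups and semigroups}
We use two classical facts. By Ore's theorem, a cancellative semigroup in which any two principal right ideals meet has a group of right fractions. If a finitely generated group has finite conjugacy classes, then its torsion elements form a finite characteristic subgroup with free abelian quotient (see \cite[Ch.~4]{PaBook}).

\subsection{Graded rings}
Until the end of Section~\ref{sec:hard}, \emph{$M$ is a cancellative monoid and $S$ is a graded prime $M$-graded ring}. Thus $gSh\ne0$ for all $g,h\in T$. We write $a_x$ for the components of $a\in S$ and put $\Supp(a):=\{x\mid a_x\ne0\}$. The degree of $1\in T^1$ is the identity of $M$.

A \emph{multiple} of $a$ is an element $uav$ with $u,v\in T^1$. By cancellation its components are the elements $ua_xv$. Hence $gSa\ne0$ and $aSg\ne0$ whenever $g\in T$ and $a\ne0$. Also, $c\in T$ dominates $a$ if and only if it dominates every component of $a$.

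Domination is transitive. If $a\preceq c$ and $b\preceq d$ with $c,d\in T$, then $ab\preceq cd$, as one sees by replacing one factor at a time. It follows that $D(c)D(d)\subseteq D(cd)$ when $cd\ne0$. Moreover, $\bar uD(c)\bar v\subseteq D(h)$ when $h\in T$ and $h\preceq ucv$.

\subsection{Words and cosets}
A \emph{$c$-word} is a nonzero product
\[
\omega=cs_1cs_2\cdots s_kc\qquad(k\ge0,\ s_i\in T),
\]
taken together with this factorization. The displayed factors $c$ are its \emph{positions} $0,\dots,k$. By graded primeness, any two $c$-words can be joined by an element of $T$ to form a longer one. For $y_i\in M$ and $W\subseteq M$ put
\[
\omega(y_0,\dots,y_k):=y_0\bar s_1y_1\cdots\bar s_ky_k,\qquad \omega(W):=W\bar s_1W\cdots\bar s_kW .
\]
We call $(y_0,\dots,y_k)$ a \emph{filling}, and $\omega(y_0,\dots,y_k)$ its \emph{value}. If all $y_i$ lie in $D(c)$, then the value lies in $D(\omega)$, and the part of this product strictly between any two positions lies in $Z(c)$.

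\begin{lem}\label{lem:product}
If $X$ is a $c$-coset, $Y$ is a $d$-coset and $cd\neq0$, then $XY$ is a $cd$-coset. In particular, $\bar uX\bar v$ is a $ucv$-coset whenever $ucv\neq0$.
\end{lem}

\begin{proof}
Let $z\in Z(cd)$. Then $Yz\subseteq Z(c)$ and $zX\subseteq Z(d)$. Hence $XYzXY=\bar cYzXY=\bar c\bar dzXY$. For the last claim, note that $\{\bar u\}$ is a $u$-coset for $u\in T$.
\end{proof}

\section{Frames and small sets}\label{sec:frames}

\begin{defi}
A \emph{frame at $c\in T$ with base $x$} is a finite set $X$ with $x\in X\subseteq D(c)$ such that $xzX=Xzx$ for every $z\in Z(c)$.
\end{defi}

Every $c$-coset is a frame with base $\bar c$. A finite union of frames at $c$ with the same base is a frame. If $ucv\ne0$, then $\bar uX\bar v$ is a frame at $ucv$ with base $\bar ux\bar v$.

\begin{prop}\label{prop:coord}
Let $X$ be a frame at $c$ with base $x$. There exist a group $\Delta$, an injection $y\mapsto[y]$ of $X$ into $\Delta$, and automorphisms $\sigma_z$ of $\Delta$ for $z\in Z(c)$, with the following properties:
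\begin{enumerate}[{\rm (a)}]
\item $[x]=1$, and $[X]$ generates $\Delta$ and is invariant under conjugation and under each $\sigma_z$;
\item $\sigma_{z_0}=\id$ for some $z_0\in Z(c)$;
\item for all $z_1,\dots,z_k\in Z(c)$, the rule
\[
y_0z_1y_1\cdots z_ky_k\longmapsto [y_0]\cdot\sigma_{z_1}[y_1]\cdots(\sigma_{z_1}\cdots\sigma_{z_k})[y_k]
\]
is a well-defined injection of $Xz_1X\cdots z_kX$ into $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
For $z\in Z(c)$ define a permutation $\rho_z$ of $X$ by $xzy=\rho_z(y)zx$. It fixes $x$, and $\rho_{zxz'}=\rho_z\rho_{z'}$ when all three are defined. Fill a long $c$-word with $x$. By the pigeonhole principle, it has three positions such that the two parts $z,z_0$ between them satisfy $\rho_z=\rho_{z_0}=\id$. For $y\in X$ we have $zyz_0\in Z(c)$, so
\[
xzyz_0X=Xzyz_0x=Xzxz_0y=xzXz_0y .
\]
Thus $yz_0X=Xz_0y$.

Put $Q:=Xz_0$ and $t:=xz_0$. Then $qQ=Qq$ and $qt=tq$ for all $q\in Q$. By Ore's theorem, the semigroup generated by $Q$ has a group of fractions. In this group $t$ is central and $Q$ is invariant under conjugation. Put $[y]:=yz_0t^{-1}$, and let $\Delta$ be the subgroup generated by $[X]$. The monoid $\Delta_+$ generated by $[X]$ is invariant under conjugation, so $\Delta$ is its group of fractions.

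Take $y_i\in X$ and $z_i\in Z(c)$, and put $y_i':=\rho_{z_1}\cdots\rho_{z_i}(y_i)$. Move $y_0,y_1,\dots,y_k$ in turn to the left, each past $k+1$ copies of $x$. This gives
\[
t^{k+1}\,y_0z_1y_1\cdots z_ky_k=(y_0'z_0)\cdots(y_k'z_0)\,xz_1x\cdots z_kx .
\]
So two fillings give the same element of $Xz_1\cdots z_kX$ if and only if they give the same product $[y_0']\cdots[y_k']$.

Apply this to the elements $y_1z_0y_2\cdots z_0y_k$ and to their left translates by $xz$. It shows that $[y]\mapsto[\rho_z(y)]$ preserves and reflects equalities between products of equal length. Since $[x]=1$, lengths can always be made equal. The map therefore extends to an automorphism of $\Delta_+$, and then to an automorphism $\sigma_z$ of $\Delta$. Now (a)--(c) follow.
\end{proof}

We call the image of an element under the map in (c) its \emph{coordinate}. By (a), $\Delta$ is finitely generated and has finite conjugacy classes. If $x\in X'\subseteq X$ and $X'$ is a $c$-coset, then $|[X'][X']|=|X'z_0X'|=|X'|$. Hence
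\begin{equation}\label{eq:subgroup}
[X']\text{ is a finite subgroup of }\Delta .
\end{equation}

\begin{defi}
A finite set $W\subseteq D(c)$ is \emph{$c$-small} if there is a number $K$ with the following property. For each $c$-word and each filling of it from $W$, at most $K$ values arise by changing a single entry within $W$. We write $y\sim_cy'$ if $\{y,y'\}$ is $c$-small.
\end{defi}

Frames are small, because changing one entry multiplies the coordinate on the left by an element of $[X][X]^{-1}$. If $h\in T$ and $h\preceq ucv$, then replacing $h$ by $ucv$ in an $h$-word gives a nonzero multiple of a $c$-word. Therefore
\begin{equation}\label{eq:mono}
W\text{ is $c$-small}\ \Longrightarrow\ \bar uW\bar v\text{ is $h$-small}.
\end{equation}

When a base $x$ is given, $\omega_p(y)$ denotes the value of the filling with $y$ at position $p$ and $x$ elsewhere.

\begin{lem}\label{lem:small}
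Let $x\in W\subseteq D(c)$ with $W$ finite. For a $c$-word $\omega$, let $X_\omega$ be the set of all $\omega_p(y)$ with $y\in W$ and $p$ a position. Then $W$ is $c$-small if and only if the numbers $|X_\omega|$ are bounded. If $|X_\omega|$ is maximal, then $X_\omega$ is a frame at $\omega$ with base $\omega(x,\dots,x)$.
\end{lem}

\begin{proof}
Smallness clearly implies boundedness. Suppose that $|X_\omega|$ is maximal. If a $c$-word $\theta$ contains $\omega$ as a segment, then $X_\theta$ contains the corresponding translate of $X_\omega$. By maximality,
\begin{equation}\label{eq:absorb}
X_\theta\text{ equals this translate of }X_\omega .
\end{equation}
Taking $\theta=\omega s\omega$ shows that $X_\omega$ is a frame at $\omega$.

Let $\eta$ be a $c$-word with positions $0,\dots,k$. Choose a $c$-word $\eta t_0\omega t_1\omega\cdots t_k\omega$. By \eqref{eq:absorb}, entering $y\in W$ at position $i$ of $\eta$ has the same effect as entering some $f_i(y)\in X_\omega$ at the $i$th copy of $\omega$. By cancellation, this identity involves only the segment from the first of these places to the second. We may therefore use it for $i=k,k-1,\dots,0$ in turn, and obtain
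\[
\eta(y_0,\dots,y_k)\,\bar t_0o\cdots\bar t_ko=\eta(x,\dots,x)\,\bar t_0f_0(y_0)\cdots\bar t_kf_k(y_k),
\]
where $o:=\omega(x,\dots,x)$. Since $X_\omega$ is $\omega$-small, $W$ is $c$-small.
\end{proof}

Consequently $\sim_c$ is an equivalence relation on $D(c)$, and a finite set is $c$-small exactly when it lies in one class.

We say that $y,y'\in D(c)$ are \emph{separated at $c$} if $\bar uy\bar v\not\sim_h\bar uy'\bar v$ for all $u,v\in T^1$ and all $h\in T$ with $h\preceq ucv$. In that case $\bar uy\bar v$ and $\bar uy'\bar v$ are separated at every such $h$. By \eqref{eq:mono}, being separated depends only on the classes of $y$ and $y'$.

\begin{lem}\label{lem:transport}
If $y,y'\in D(c)$ are not separated at $c$, then there are $u,v\in T^1$ with $ucv\ne0$ and $\bar uy\bar v\sim_{ucv}\bar uy'\bar v$.
\end{lem}

\begin{proof}
After passing to a multiple of $c$, we may assume that $y\sim_hy'$ for some $h\preceq c$. Apply Lemma~\ref{lem:small} to $h$ and $\{y,y'\}$, with base $y$. It gives an $h$-word $\omega$ and a frame $X=X_\omega$ with base $o$. Choose $t\in T$ with $\omega th\ne0$ and put $u:=\omega t$. Then $uc\ne0$. By \eqref{eq:absorb}, $o\bar ty'=f\bar ty$ for some $f\in X$.

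Let $\theta$ be a $uc$-word, with base $\bar uy$, and choose $s\in T$ with $\theta s\omega\ne0$. Given a position $p$, write $\theta(\bar uy,\dots,\bar uy)\bar s=l\,\bar uy\,r$, where the displayed $\bar uy$ is at $p$. Then $\bar tyr\in Z(\omega)$. Hence
\[
o\bar ty'ro=f\bar tyro=o\bar tyrf'
\]
for some $f'\in X$. So $y'ro=yrf'$, and thus $\theta_p(\bar uy')\bar so\in\theta(\bar uy,\dots,\bar uy)\bar sX$. As $p$ varies, $\theta_p(\bar uy')$ therefore takes at most $|X|$ values. By Lemma~\ref{lem:small}, $\bar uy\sim_{uc}\bar uy'$.
\end{proof}

The next lemma takes the place of B.~H.~Neumann's lemma on coverings by cosets. Its proof is the familiar minimal norm argument in Hilbert space.

\begin{lem}\label{lem:neumann}
Let $V\subseteq D(c)$ be a finite set of elements separated from $\bar c$ at $c$, and let $m\ge1$. Take $\bar c$ as base. There is a $c$-word $g$ such that, for every $E\subseteq M$ with $|E|\le m$, some position $p$ satisfies $g_p(y)\notin E$ for all $y\in V$.
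\end{lem}

\begin{proof}
We may assume that $V\ne\emptyset$. Let $g$ be a $c$-word and $\mu$ a probability measure on its positions. Let $\mu_y\in\ell^2(M)$ be the image of $\mu$ under $p\mapsto g_p(y)$, and put $f(g,\mu):=\sum_{y\in V}\|\mu_y\|^2$. The positions which fail the conclusion for a given $E$ have measure at most $m\sum_y\|\mu_y\|$. So it is enough to show that $\varepsilon:=\inf f$ is zero.

Suppose not. Put $\delta:=\varepsilon/|V|$ and choose $(g,\mu)$ with $f(g,\mu)<\varepsilon+\delta^2/16$. Some $y\in V$ has $\|\mu_y\|^2\ge\delta$. Then $\mu_y$ has mass at least $\delta$ at some point $y^*=g_p(y)$. Since $y^*\not\sim_g\bar g$, there is a $g$-word $\theta$ for which $\theta_j(y^*)$, with base $\bar g$, takes more than $2/\delta$ values.

Regard $\theta$ as a $c$-word, and let $\mu^j$ be $\mu$ placed on the $j$th copy of $g$. By cancellation, $\|\mu^j_w\|=\|\mu_w\|$ for all $w\in V$. The measure $\mu^j_y$ has mass at least $\delta$ at $\theta_j(y^*)$, while $\mu^0_y$ has mass at least $\delta/2$ at no more than $2/\delta$ points. Hence $\|\mu^0_y-\mu^j_y\|\ge\delta/2$ for some $j$. The parallelogram law gives
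\[
f\bigl(\theta,\tfrac12(\mu^0+\mu^j)\bigr)\le f(g,\mu)-\delta^2/16<\varepsilon ,
\]
a contradiction.
\end{proof}

\section{Controlled ideals}\label{sec:controlled}

\subsection{The finite group of a coset}\label{sec:group}
Fix a $c$-coset $X$ of size $n$, and put $x:=\bar c$ and $\Omega:=XM$. By Proposition~\ref{prop:coord} and \eqref{eq:subgroup}, $N:=[X]$ is a group of order $n$. Write $X=\{y_\nu\mid\nu\in N\}$ with $[y_\nu]=\nu$. For $m\in M$ put
\[
\nu\cdot(y_\mu m):=y_{\nu\mu}m .
\]
This is well defined, because $xz_0(y_{\nu\mu}m)=y_\nu z_0(y_\mu m)$. It is a free action of $N$ on $\Omega$ which commutes with right multiplication. Its orbits are the sets $Xm$.

Let $\Lambda$ be the set of those $\xi\in\Omega$ for which there is $\tau_\xi\in\Aut(N)$ with
\[
\xi(\nu\cdot\eta)=\tau_\xi(\nu)\cdot(\xi\eta)\qquad(\nu\in N,\ \eta\in\Omega).
\]
The automorphism $\tau_\xi$ is unique. The set $\Lambda$ is a subsemigroup and a union of orbits, and $\tau$ is a homomorphism. For $z\in Z(c)$ we have $xzy_\nu=y_{\sigma_z(\nu)}zx$, so $xz\in\Lambda$. Thus $\bar u\in\Lambda$ whenever $u\in cS\cap T$ and $uc\ne0$. We then write $\tau_u$ for $\tau_{\bar u}$.

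If $C\subseteq\Lambda$ and $C'\subseteq\Omega$ are orbits, $\xi\in C$ and $\eta\in C'$, then
\begin{equation}\label{eq:orbits}
CC'=\xi C'=C\eta\quad\text{is an orbit.}
\end{equation}
In particular, $CC'$ and either one of its factors determine the other factor.

For $h\in cS\cap T$ put $\Pi(h):=\{\tau_{hs}\mid s\in T,\ hsh\ne0\}$. Choose $s_0\in T$ with $c_0:=cs_0\ne0$ and $|\Pi(c_0)|$ minimal. Put
\[
X_0:=X\bar s_0,\qquad L:=c_0S,\qquad \Pi:=\Pi(c_0).
\]
Then $X_0$ is a $c_0$-coset of size $n$, and $L$ is a graded right ideal. We have $L=\bigoplus_CL_C$, where $C$ runs over the orbits and $L_C:=L\cap S_C$.

For $h\in L\cap T$ we have $\Pi(h)\subseteq\Pi$, so $\Pi(h)=\Pi$ by minimality. Moreover, $\Pi$ is a subgroup of $\Aut(N)$. Indeed, let $\pi,\pi'\in\Pi$. Choose $h=c_0sc_0\ne0$ with $\tau_{c_0s}=\pi$, and then $t$ with $hth\neq0$ and $\tau_{ht}=\pi'$. Since $(htc_0s)c_0\ne0$, we get $\pi'\pi\in\Pi$.

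\subsection{Chains of controlled ideals}

\begin{defi}
An ideal $I$ of $S$ is \emph{controlled} if it has the following two properties:
\begin{enumerate}[(C1)]
\item if $g\in T$, $w\in S$ and $gSw\subseteq I$, then $w\in I$;
\item $I\cap L=\bigoplus_C(I\cap L_C)$.
\end{enumerate}
\end{defi}

The ideals $0$ and $S$ are controlled. By (C1), a proper controlled ideal is disjoint from $T$.

\begin{lem}\label{lem:align}
Let $I$ satisfy {\rm (C1)}, and let $h\in L\cap T$, $w\in L\setminus I$ and $\pi\in\Pi$. Then there is $s\in T$ with $hsw\notin I$ and $\tau_{hs}=\pi$.
\end{lem}

\begin{proof}
If $g$ is an $h$-word and $\pi'\in\Pi=\Pi(g)$, then there is an $h$-word $gtg$ with $\tau_{gt}=\pi'$. Repeating this, we find an $h$-word $g$ which has, for each $\pi'\in\Pi$, a factorization $g=uhv$ with $u\in L\cap T$, $v\in T^1$ and $\tau_u=\pi'$.

By (C1) there is $t\in T$ with $gtw\notin I$. Then $gtc_0\ne0$, so $\tau_{gt}\in\Pi$. Take the factorization with $\tau_u=\tau_{gt}\pi^{-1}$ and put $s:=vt$.
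\end{proof}

Enumerate $N=\{\nu_1,\dots,\nu_n\}$. Call $i$ a \emph{pivot} of an ideal $I$ if there are $p\in I\cap L$ and $\xi\in\Omega$ with
\[
\nu_i\cdot\xi\in\Supp(p)\subseteq\{\nu_1\cdot\xi,\dots,\nu_i\cdot\xi\}.
\]
We call $p_{\nu_i\cdot\xi}$ the \emph{leading component} of the witness $p$. If $v\in T$ does not annihilate this component on the right, then $pv$ is a witness for the same $i$.

\begin{prop}\label{prop:pivot}
Let $I\subseteq I'$ be ideals with the same pivots. If $I$ satisfies {\rm (C1)} and $I'$ satisfies {\rm (C2)}, then $I=I'$. In particular, a chain of controlled ideals has at most $n$ strict inclusions.
\end{prop}

\begin{proof}
Suppose that $I\ne I'$. By (C1) and (C2), some $w\in I'\cap L$ outside $I$ is supported in one orbit. Choose $w$ and $\eta$ with $\Supp(w)\subseteq\{\nu_1\cdot\eta,\dots,\nu_i\cdot\eta\}$ and $i$ minimal. Then $i$ is a pivot of $I'$, and hence of $I$. Let $p\in I$ be a witness with leading component $h$.

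Lemma~\ref{lem:align} gives $s$ with $hsw\notin I$ and $\tau_{hs}=\id$. Both $hsw$ and $psw_{\nu_i\cdot\eta}$ are supported in $\{\nu_j\cdot(\bar h\bar s\eta)\mid j\le i\}$, and their components for $j=i$ agree. Their difference lies in $I'\cap L$ but not in $I$. This contradicts the minimality of $i$.
\end{proof}

\begin{lem}\label{lem:controlled}
Let $P$ be a controlled ideal. The following assertions hold:
\begin{enumerate}[{\rm (a)}]
\item If $g\in T$ and $wSg\subseteq P$, then $w\in P$.
\item Let $w_1,w_2\in S$ have supports $W_1,W_2$. If $c_0(w_1+w_2)\in P$ and $X_0W_1\cap X_0W_2=\emptyset$, then $c_0w_1\in P$. If $(w_1+w_2)c_0\in P$ and $W_1X_0\cap W_2X_0=\emptyset$, then $w_1c_0\in P$.
\item Every ideal $A\supsetneq P$ contains an element $a\ne0$ all of whose nonzero multiples lie outside $P$ and have support of size $|\Supp(a)|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): The ideal $I':=\{w\mid wSg\subseteq P\}$ contains $P$ and satisfies (C2). Let $p\in I'$ be a witness with leading component $h$, and choose $s\in T$ with $hsg\ne0$. Then $psg\in P$ is a witness for the same pivot. By Proposition~\ref{prop:pivot}, $I'=P$.

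(b): The first statement follows from (C2). For the second, let $t\in T$. A nonzero term $c_0t(w_i)_yc_0$ has its degree in the orbit $X_0\bar ty\bar c_0=\bar c_0\bar tyX_0$. The orbits obtained for $i=1$ differ from those obtained for $i=2$. Thus $c_0tw_1c_0\in P$ by (C2). Now apply (C1).

(c): By (C1), $A\cap L\not\subseteq P$. Choose $a\in(A\cap L)\setminus P$ with smallest support, and let $uav\ne0$. After replacing $u$ by a suitable $c_0tu$, we may assume that $u\in L\cap T$. Then $\pi:=\tau_u\in\Pi$. By minimality it suffices to prove that $uav\notin P$.

Suppose that $uav\in P$. Choose $\eta$ with $h:=ua_\eta v\ne0$. The part of $uav$ supported in the orbit of $\bar h$ is $p:=\sum_{\nu\in N}ua_{\nu\cdot\eta}v$, and $p\in P$ by (C2). By Lemma~\ref{lem:align} there is $s$ with $hsa\notin P$ and $\tau_{hs}=\pi$. The term $ua_{\nu\cdot\eta}vsa_\eta$ has degree
\[
\pi(\nu)\cdot(\bar h\bar s\eta)=\bar h\bar s(\nu\cdot\eta).
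\]
So $hsa-psa_\eta\in(A\cap L)\setminus P$ is supported in $\bar h\bar s(\Supp(a)\setminus\{\eta\})$. This contradicts the choice of $a$.
\end{proof}

\begin{lem}\label{lem:colon}
Let $I\subsetneq I'$ be controlled ideals with no controlled ideal strictly between them. Then $P:=\{r\in S\mid I'r\subseteq I\}$ is a proper controlled ideal. Moreover, $\alpha S\beta\not\subseteq P$ whenever $\alpha,\beta\in L\setminus P$ are each supported in one orbit.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:controlled}(a), $P\ne S$.

To prove (C1), let $gSr\subseteq P$. The ideal $\{w\in I'\mid wr\in I,\ wSr\subseteq I\}$ satisfies (C1). It contains $I'SgS$, so it has the same pivots as $I'$. By Proposition~\ref{prop:pivot} it equals $I'$. Hence $r\in P$.

To prove (C2), let $r=\sum_Cr_C\in P\cap L$ with $r_C\in L_C$. Let $w\in I'\cap L$ be supported in one orbit. By \eqref{eq:orbits}, the nonzero elements $wr_C$ are supported in distinct orbits, so they lie in $I$. Such elements $w$ span $I'\cap L$. Hence $c_0SI'r_C\subseteq I$, and so $r_C\in P$.

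Finally, suppose that $\alpha S\beta\subseteq P$. The ideal $I'':=\{w\in I'\mid wS\beta\subseteq I\}$ satisfies (C1), and it satisfies (C2) by \eqref{eq:orbits}. It contains $I$ and $I'\alpha$, and $I'\alpha\not\subseteq I$. So $I''=I'$. Then $S\beta\subseteq P$, and (C1) gives the contradiction $\beta\in P$.
\end{proof}

\section{Forms and the $\Delta$-method}\label{sec:delta}

In this section and the next we keep $c_0$, $X_0$ and $L$, and fix a proper controlled ideal $P$. The letters $c$, $x$ and $X$ are free again.

\begin{prop}\label{prop:delta}
Let $A\supsetneq P$ be an ideal. There are $\alpha\in S\setminus P$ and $c\in T$ such that $\alpha\preceq c$, the set $\Supp(\alpha)\cup\{\bar c\}$ is $c$-small, and for every $b\in S$,
\[
ASb\subseteq P\ \Longrightarrow\ \alpha Sb\subseteq P,\qquad\quad bSA\subseteq P\ \Longrightarrow\ bS\alpha\subseteq P .
\]
\end{prop}

Following Passman, we organize the proof around a minimal form.

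\begin{defi}
A \emph{form} is a pair $(a,c)\in A\times T$ such that
\begin{enumerate}[(a)]
\item $a\preceq c$ and $\Supp(a)\subseteq D(c)$;
\item each $y\in\Supp(a)$ either satisfies $y\sim_c\bar c$ or is separated from $\bar c$ at $c$;
\item the \emph{principal part} $\sum_{y\sim_c\bar c}a_y$ does not lie in $P$.
\end{enumerate}
Its \emph{size} is the number of nonzero components of the principal part.
\end{defi}

\begin{lem}
A form exists.
\end{lem}

\begin{proof}
Take $a$ as in Lemma~\ref{lem:controlled}(c). Its nonzero components dominate one another. By \eqref{eq:mono} they all define the same equivalence relation on $\Supp(a)$. The same holds for each nonzero multiple of $a$. Replace $a$ by a nonzero multiple whose support has the fewest classes. By Lemma~\ref{lem:transport}, inequivalent elements of $\Supp(a)$ are now separated. The part of $a$ supported in some class lies outside $P$. Let $c$ be a nonzero component of that part.
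\end{proof}

Fix a form $(a,c)$ of minimal size, with principal part $\alpha$. Put $U:=\Supp(\alpha)$ and $V:=\Supp(a)\setminus U$. Choose $x\in U$ and put $h:=a_x$. Since $h\preceq c$, the set $U$ is $h$-small, and the elements of $V$ are separated from $x$ at $h$.

\begin{lem}[{cf.~\cite[Lem.~3.4]{Pa84}}]\label{lem:exchange}
Let $u,v\in T^1$ and $s\in T$.
\begin{enumerate}[{\rm (a)}]
\item If $uhv=0$, then $u\alpha v\in P$.
\item If $x\bar sy=y\bar sx$ for all $y\in U$, then $hs\alpha-\alpha sh\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Otherwise $(uav,ucv)$ is a form of smaller size.

(b): We may assume that $csc\ne0$. Put $z:=\bar s$, and choose $d\in T$ of degree $x$ with $c\preceq d$. Then $csc\preceq dsc$ and $csc\preceq csd$. So, at $csc$, the elements $xzy$ and $yzx$ are equivalent to $xzx$ for $y\in U$, and separated from $xzx$ for $y\in V$. Also $\bar cz\bar c\sim_{csc}\bar czx\sim_{csc}xzx$.

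If $hs\alpha-\alpha sh\notin P$, then $(hsa-ash,csc)$ is therefore a form with this principal part. The principal part is supported in $xz(U\setminus\{x\})$, which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delta}]
We prove the first implication. The second is its mirror image, because (C1) and Lemma~\ref{lem:controlled}(a),(b) provide the required properties of $P$ on both sides.

Suppose that $ASb\subseteq P$. By Lemma~\ref{lem:controlled}(a), it is enough to show that $\alpha b_1c_0\in P$ for each nonzero $b_1\in SbS$. Put $Y:=\Supp(b_1)X_0$.

We use the notation of Lemma~\ref{lem:small} for $h$-words, with $W=U$ and base $x$. Let $K$ bound the numbers $|X_\theta|$. Call positions $p,q$ of an $h$-word $\theta$ \emph{aligned} if $\theta_p(y)=\theta_q(y)$ for all $y\in U$. For $p\ne q$ this means that $xzy=yzx$ for all $y\in U$, where $z$ is the degree of the part between them. Alignment is an equivalence relation with at most $K^{|U|}$ classes. Choose an $h$-word $\omega$ with the largest number of classes. In any $h$-word containing $\omega$ as a segment, every position is aligned with a position of that segment.

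The elements $\omega_i(y)$ with $y\in V$ are separated from $\bar\omega$ at $\omega$. Apply Lemma~\ref{lem:neumann} to them with $m:=K|Y|^2$. We get an $\omega$-word $g$, which we regard as an $h$-word.

Suppose that $\alpha b_1c_0\notin P$. By (C1) there is $t\in T$ with
\begin{equation}\label{eq:notinP}
gt\alpha b_1c_0\notin P .
\end{equation}
By Lemma~\ref{lem:exchange}(a), $gth$ is nonzero, so it is an $h$-word. By cancellation, the set
\[
E:=\{\xi\in M\mid \xi\bar txY\cap X_g\bar txY\ne\emptyset\}
\]
has at most $m$ elements. Hence $g$ contains a copy of $\omega$ all of whose positions $p$ satisfy $g_p(y)\notin E$ for $y\in V$. One of these positions is aligned with the last position of $gth$. Write $gt=uhs$, where the displayed $h$ is at that position. Then
\[
U\bar sxY\cap V\bar sxY=\emptyset\qquad\text{and}\qquad x\bar sy=y\bar sx\quad(y\in U).
\]
We have $ashb_1c_0\in P$. By the first relation and Lemma~\ref{lem:controlled}(b), $\alpha shb_1c_0\in P$. By the second relation and Lemma~\ref{lem:exchange}(b), $hs\alpha b_1c_0\in P$. Multiplying on the left by $u$ contradicts \eqref{eq:notinP}.
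\end{proof}

\section{The ``hard'' direction}\label{sec:hard}

\begin{defi}
An element $\alpha\in S\setminus P$ is a \emph{block modulo $P$} if it has a component $c\in T$ such that $\Supp(\alpha)$ lies in a $c$-coset, and $ucv=0$ implies $u\alpha v\in P$ for all $u,v\in T^1$.
\end{defi}

\begin{lem}\label{lem:bounded}
Let $a\in S\setminus P$ and $c\in T$ satisfy $a\preceq c$ and $W:=\Supp(a)\subseteq D(c)$. If $|\eta(W)|$ is bounded over all $c$-words $\eta$, then some multiple of $a$ is a block modulo $P$.
\end{lem}

\begin{proof}
The hypotheses pass to $uav$ and $ucv$ whenever $uav\notin P$. So we may assume that no multiple of $a$ outside $P$ has smaller support. Let $h$ be a nonzero component of $a$. Then $h\preceq c$, and $uhv=0$ implies $uav\in P$.

Choose an $h$-word $\eta$ with $|\eta(W)|$ maximal, and $t\in T$ with $\eta ta\notin P$. Then $\theta:=\eta th$ is an $h$-word, and $|\theta(W)|$ is also maximal. Comparing with the words $\theta s\theta$, we see that $\theta(W)$ is a $\theta$-coset. Hence $\eta ta$ is a block with component $\theta$.
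\end{proof}

\begin{prop}\label{prop:hard}
If $P$ is not prime, then there are blocks $\alpha,\beta$ modulo $P$ with $\alpha S\beta\subseteq P$. If $P$ is not semiprime, then one can take $\alpha=\beta$.
\end{prop}

\begin{proof}
Take ideals $A_0,B_0\supsetneq P$ with $A_0B_0\subseteq P$. Proposition~\ref{prop:delta} gives pairs $(\alpha_1,c_1)$ for $A_0$ and $(\alpha_2,c_2)$ for $B_0$. Its first implication gives $\alpha_1SB_0\subseteq P$, and its second then gives $\alpha_1S\alpha_2\subseteq P$. Let $A$ and $B$ be the ideals generated by $P\cup\{\alpha_1\}$ and $P\cup\{\alpha_2\}$. Then $ASB\subseteq P$. If $P$ is not semiprime, we take $A_0=B_0$ and make identical choices for the two ideals throughout.

\underline{Step 1: a common frame.}
For $i=1,2$, apply Lemma~\ref{lem:small} to $\Supp(\alpha_i)\cup\{\bar c_i\}$ with base $\bar c_i$. Let $\omega_i$ be a $c_i$-word with $|X_{\omega_i}|$ maximal. Choose $t_1,t_2\in T$ with
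\[
d:=\omega_1t_1\omega_2t_2c_0\ne0 ,
\]
and put $d_1:=\omega_1t_1\omega_2t_2$. Let $X$ be the union of the corresponding translates of $X_{\omega_1}$, $X_{\omega_2}$ and $X_0$. It is a frame at $d$ with base $\bar d$. Let $\Delta$ be its group, and let $F$ be the finite torsion subgroup of $\Delta$. By Lemma~\ref{lem:product} and \eqref{eq:subgroup}, $[\bar d_1X_0]\subseteq F$.

Call $(w,\theta)$ \emph{admissible} if $\theta$ is a $d$-word, $w\preceq\theta$ and $\Supp(w)\subseteq\theta(X)$. We then write $w=\sum_{\gamma\in\Delta/F}w^\gamma$, grouping the components by their coordinates modulo $F$. We call the $w^\gamma$ the \emph{parts} of $w$.

By (C1) and Lemma~\ref{lem:controlled}(a), there are $t,t'\in T$ with $dt\alpha_it'd\notin P$. This element is dominated by the $d$-word $d(tc_it')d$. By \eqref{eq:absorb}, its support lies in $X\bar t\bar c_i\bar t'\bar d$. So both $A\setminus P$ and $B\setminus P$ contain elements of admissible pairs.

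\underline{Step 2: if $(w,\theta)$ is admissible and $w\in P$, then all parts of $w$ lie in $P$.}
By Lemma~\ref{lem:controlled}(a), it suffices to show that $w^\gamma td\in P$ for every $t\in T$. We may assume that $\theta td\ne0$. Since $F$ is characteristic, the elements of $\Supp(w^\gamma)\bar t\bar d_1X_0$ have their coordinates in the coset $\gamma$. These sets are therefore pairwise disjoint. Now apply Lemma~\ref{lem:controlled}(b) to $wtd_1c_0\in P$.

\underline{Step 3: unique products.}
Choose admissible pairs $(a,\theta)$ and $(b,\theta')$, with $a\in A\setminus P$ and $b\in B\setminus P$, each having the fewest possible nonzero parts. We claim that $a^\gamma sb^\delta\in P$ for all $\gamma,\delta$ and all $s\in T$.

We may assume that $\theta s\theta'\ne0$, and we take coordinates for this $d$-word. By Proposition~\ref{prop:coord}(c), there is an automorphism $\sigma$ of $\Delta/F$ such that $a^\gamma sb^\delta$ has its coordinates in $\gamma\sigma(\delta)$. Order the free abelian group $\Delta/F$. Among the nonzero parts, let $\gamma_0$ and $\sigma(\delta_0)$ be largest. Then $a^{\gamma_0}sb^{\delta_0}$ is a part of $asb\in P$, so it lies in $P$.

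The element $(a-a^{\gamma_0})sb^{\delta_0}$ thus lies in $A$. It has fewer nonzero parts than $a$, so it lies in $P$. By Step~2, $a^\gamma sb^{\delta_0}\in P$ for every $\gamma$. In the same way, $a^\gamma s(b-b^{\delta_0})$ lies in $B$ and has fewer nonzero parts than $b$. So it lies in $P$, and Step~2 proves the claim.

\underline{Step 4: blocks.}
Choose parts $a^\gamma,b^\delta\notin P$. For each $\theta$-word $\eta$, the set $\eta(\Supp(a^\gamma))$ has its coordinates in one coset of $F$. It therefore has at most $|F|$ elements. The same holds for $b^\delta$ and $\theta'$. By Lemma~\ref{lem:bounded}, these parts have multiples $\alpha,\beta$ which are blocks. By Step~3, $\alpha S\beta\subseteq P$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) A prime ring is graded prime. Suppose that (i)--(iii) hold. For $z\notin H$ and $s\in S_z$ we have $asb\preceq csc=0$. Hence $aSb=0$. So $S$ is not prime, and it is not semiprime if $a=b$.

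Conversely, let $S$ be graded prime but not prime. The zero ideal is controlled for any choice of coset in Section~\ref{sec:controlled}, for instance a singleton. Proposition~\ref{prop:hard} gives blocks $\alpha,\beta$ modulo $0$ with $\alpha S\beta=0$. Let $c_1,c_2$ be their distinguished components, and let $X_1,X_2$ be the corresponding cosets. Choose $t\in T$ with $c:=c_1tc_2\ne0$, and put
\[
X:=X_1\bar tX_2,\qquad a:=\alpha tc_2,\qquad b:=c_1t\beta .
\]
By Lemma~\ref{lem:product}, $X$ is a $c$-coset, and (i)--(iii) follow. If $S$ is not semiprime, then we may take $\alpha=\beta$, and we use $c:=c_1$, $X:=X_1$ and $a=b:=\alpha$ instead. In both cases $c$ is a component of $a$ and of $b$.

(2) Carry out Section~\ref{sec:controlled} with a coset of size $n=n(S)$. By Proposition~\ref{prop:pivot}, there is a maximal chain
\[
0=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_k=S
\]
of controlled ideals, and $k\le n$. Put $P_j:=\{r\in S\mid I_jr\subseteq I_{j-1}\}$. Then $SP_k\cdots P_1=0$, so $P_k\cdots P_1=0$. By Lemma~\ref{lem:colon}, each $P_j$ is proper and controlled, and hence disjoint from $T$.

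Suppose that $P_j$ is not prime. Proposition~\ref{prop:hard} gives blocks $\alpha,\beta$ modulo $P_j$ with $\alpha S\beta\subseteq P_j$. Let $c$ and $X$ be the component and the coset of $\alpha$. Choose $t\in T$ with $c_0t\alpha\notin P_j$. Then $c_0tc\ne0$, so $X_0\bar tX$ is a $c_0tc$-coset. It has at most $n$ elements and contains the orbit $X_0\bar t\bar c$, so it equals this orbit.

Thus $c_0t\alpha\in L\setminus P_j$ is supported in one orbit. The same is true of some $c_0t'\beta$. These two elements contradict Lemma~\ref{lem:colon}. Hence each $P_j$ is prime.

Finally, every prime ideal contains some $P_j$, and the prime radical lies in all of them.
\end{proof}

We now deduce the difficult implication of Theorem~\ref{thm:LLOW}.

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:LLOW}]
For nearly epsilon-strong gradings, $s\in S_esS_e$ for all $s\in S$, and $cS_{\bar c^{-1}}\ne0$ for all $c\in T$ (see \cite[Sec.~2]{LLOW}). If $A,B$ are nonzero graded ideals with $AB=0$, take $H=G$, $N=\{e\}$, $I=S_e$, $\tilde A=A\cap S_e$ and $\tilde B=B\cap S_e$.

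Otherwise take $c,X,a,b$ from the proof above. After multiplying on the right by a suitable element of $S_{\bar c^{-1}}$, we may assume that $\bar c=e$. Then $zX=XzX=Xz$ for every $z$ in the nonempty set $Z(c)$. So $N:=X$ is a finite subgroup, and its normalizer $H$ contains $Z(c)$.

Let $J$ be the ideal of $S_H$ generated by the components of $a$ and $b$. These components are dominated by $c$, so $JS_xJ=0$ for $x\notin H$. Thus $I:=J\cap S_e$ satisfies (ii). Each $j\in J\cap S_y$ lies in $jS_{y^{-1}}S_y$, so $J\cap S_N\subseteq IS_N$. Hence (iii) holds for
\[
\tilde A:=\sum_{x\in H}S_{x^{-1}N}\,a\,S_{xN},\qquad \tilde B:=\sum_{x\in H}S_{x^{-1}N}\,b\,S_{xN}.\qedhere
\]
\end{proof}

\section{Applications to prime radicals}

A cancellative semigroup without an identity remains cancellative when an identity is adjoined, and torsion-freeness is preserved as well. So Theorem~\ref{thm:main} applies to cancellative semigroups.

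We use the following result of Cohen and Montgomery \cite[Sec.~5]{CM}: the prime radical of a unital $\Q$-algebra graded by a finite group is graded. It extends to non-unital algebras by adjoining an identity.

\begin{prop}\label{prop:maschke}
A graded prime $\Q$-algebra $S$, graded by a cancellative monoid, is semiprime.
\end{prop}

\begin{proof}
Suppose not. By the proof of Theorem~\ref{thm:main}(1), there is $a$ with $aSa=0$ which has a component $c$ and is supported in a $c$-coset $X$. Apply Section~\ref{sec:group} to this coset. Choose $t\in T$ with $g:=c_0tc\ne0$. Since $\id\in\Pi(g)$, there is $s\in T$ with $gsg\ne0$ and $\tau_{gs}=\id$. Put $h_0:=gs$ and $w:=c_0tas$. Then $wSw=0$, and $w\in L$ is supported in the orbit of the degree of its component $h_0$.

Let $\Lambda_0:=\{\xi\in\Lambda\mid\tau_\xi=\id\}$. For $\xi,\eta\in\Lambda_0$ we have $(\nu\cdot\xi)(\mu\cdot\eta)=\nu\mu\cdot(\xi\eta)$. So the external direct sum
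\[
R:=\bigoplus_{(\nu,\xi)\in N\times\Lambda_0}R_{\nu,\xi},\qquad R_{\nu,\xi}:=L\cap S_{\nu\cdot\xi},
\]
is a $\Q$-algebra graded by $N\times\Lambda_0$, and hence by $N$. Regard $w$ as an element of $\bigoplus_\nu R_{\nu,\bar h_0}$. The natural map $R\to S$ is injective on $\bigoplus_\nu R_{\nu,\xi}$ for each $\xi$. Therefore $wRw=0$. By the result of Cohen and Montgomery, $h_0\in R_{1,\bar h_0}$ lies in the prime radical of $R$.

Suppose that $h_i\in R_{1,\bar h_i}$ satisfies $h_ic_0\ne0$ in $S$, as $h_0$ does. Since $\id\in\Pi(h_ic_0)$, there is $r_i\in L\cap T$ with $h_ir_ih_ic_0\ne0$ and $\tau_{h_ir_i}=\id$. Then $\tau_{r_i}=\id$, so we may regard $r_i$ as an element of $R_{1,\bar r_i}$. Put $h_{i+1}:=h_ir_ih_i$. This sequence never reaches zero. That is impossible, because elements of the prime radical are strongly nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
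(c)$\Rightarrow$(a): Let $S$ be graded prime, and let $X$ be a $c$-coset of size $k$. Take $y\in X$, and let $z_0$ be as in Proposition~\ref{prop:coord}. By \eqref{eq:subgroup}, $[y]^k=1$. So $yz_0$ and $\bar cz_0$ commute and have the same $k$th power. Hence $y=\bar c$. Thus $n(S)=1$, and $S$ is prime by Theorem~\ref{thm:main}(2).

(a)$\Rightarrow$(b): For a prime ideal $\mathfrak p$, let $\mathfrak p^*$ be the largest graded ideal contained in it. Then $S/\mathfrak p^*$ is graded prime, and hence prime. So the prime radical is the intersection of the graded ideals $\mathfrak p^*$.

The same argument proves the ``if'' part of (2). In a $\Q$-algebra, $\mathfrak p$ and $\mathfrak p^*$ are subspaces, and $S/\mathfrak p^*$ is semiprime by Proposition~\ref{prop:maschke}.

Next, suppose that $M$ is not cancellative. By symmetry we may assume that $xz=yz$ with $x\ne y$. In the $2\times2$ matrices over the semigroup algebra $\Q[M]$, let $S$ be the $M$-graded subalgebra generated by
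\[
f:=xe_{12},\qquad g:=ye_{12},\qquad h:=ze_{21}.
\]
Then $(f-g)S=0$, so $f-g$ lies in the prime radical. Its component $f$ does not, since $fh=xze_{11}$ is not nilpotent. This completes the proof of (2).

(b)$\Rightarrow$(c): We have just seen that $M$ is cancellative. Suppose that it is not torsion-free. After passing to suitable powers, we find commuting $x\ne y$ with $x^p=y^p$ for a prime $p$. In the commutative algebra $\mathbb F_p[\langle x,y\rangle]$, the element $x-y$ is nilpotent and $x$ is not. This contradicts (b).
\end{proof}

\section{Applications to group gradings and monoid rings}

\begin{cor}\label{cor:group}
Let $G$ be a group whose finite subgroups have order at most $n$. In every graded prime $G$-graded ring $S$, the zero ideal is a product of at most $n$ prime ideals.
\end{cor}

\begin{proof}
Let $X$ be a $c$-coset. Take $z\in Z(c)$ and $y\in Y:=Xz$. Since $|YY|=|Y|$, we have $yY=YY=Yy$. So $y^{-1}Y=Yy^{-1}$ is a finite subgroup of order $|X|$. Hence $n(S)\le n$, and Theorem~\ref{thm:main}(2) applies.
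\end{proof}

By \cite[Sec.~4]{LLOW}, a nearly epsilon-strongly $G$-graded ring is graded prime exactly when $S_e$ is $G$-prime. For such rings, the case $n=1$ is \cite[Thm.~1.4]{LLOW}.

\begin{exa}
Let $C_n$ be the cyclic group of order $n$. For every field $K$ we have $n(K[C_n])=n$. The ring $\mathbb C[C_n]$ has exactly $n$ minimal primes. If $n$ is a power of a prime $p$, then the radical of $\mathbb F_p[C_n]$ has nilpotency index exactly $n$. So both consequences in Theorem~\ref{thm:main}(2) are sharp.
\end{exa}

\begin{exa}
Let $R$ be a prime ring and $M$ a cancellative monoid. Then $R[M]$ is graded prime, and $Z(c)=D(c)=M$ for all $c\in T$. So $n:=n(R[M])$ is the supremum of the sizes of the finite sets $X\subseteq M$ with $|XzX|=|X|$ for every $z\in M$. By Theorem~\ref{thm:main}(2), $R[M]$ has at most $n$ minimal primes when $n$ is finite. If such a set contains two elements $x\ne x'$, and $0\ne r\in R$, then
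\[
\Bigl(\sum_{y\in X}ry\Bigr)\,R[M]\,(rx-rx')=0 .
\]
Hence $R[M]$ is prime if and only if $n=1$. For fields, a primeness criterion was first obtained by Okni\'nski \cite{Ok} and Clase \cite{Clase}.
\end{exa}

\begin{thebibliography}{99}

\bibitem{Bell} A.~D. Bell, Prime modules and associated primes of induced modules over rings graded by unique product monoids, arXiv:1711.10134.

\bibitem{Clase} M.~V. Clase, Prime and semiprime semigroup algebras of cancellative semigroups, \emph{Trans. Amer. Math. Soc.} 350 (1998), 1991--2007.

\bibitem{CK} M.~V. Clase and A.~V. Kelarev, Homogeneity of the radical of semigroup-graded rings, \emph{Comm. Algebra} 22 (1994), 4963--4975.

\bibitem{CM} M. Cohen and S. Montgomery, Group-graded rings, smash products, and group actions, \emph{Trans. Amer. Math. Soc.} 282 (1984), 237--258.

\bibitem{Connell} I.~G. Connell, On the group ring, \emph{Canad. J. Math.} 15 (1963), 650--685.

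\bibitem{JKP} E. Jespers, J. Krempa and E.~R. Puczy{\l}owski, On radicals of graded rings, \emph{Comm. Algebra} 10 (1982), 1849--1854.

\bibitem{Ke92} A.~V. Kelarev, On the Jacobson radical of graded rings, \emph{Comment. Math. Univ. Carolin.} 33 (1992), 21--24.

\bibitem{Ke96} A.~V. Kelarev, Radicals of algebras graded by cancellative linear semigroups, \emph{Proc. Amer. Math. Soc.} 124 (1996), 61--65.

\bibitem{LLOW} D. L\"annstr\"om, P. Lundstr\"om, J. \"Oinert and S. Wagner, Prime group graded rings with applications to partial crossed products and Leavitt path algebras, arXiv:2105.09224 (numbering as in the version of May 2021).

\bibitem{LLOW2} D. L\"annstr\"om, P. Lundstr\"om, J. \"Oinert and S. Wagner, Nonunital prime rings graded by ordered groups, arXiv:2510.26734.

\bibitem{LP} M. Lorenz and D.~S. Passman, Prime ideals in crossed products of finite groups, \emph{Israel J. Math.} 33 (1979), 89--132.

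\bibitem{Ok} J. Okni\'nski, Prime and semiprime semigroup rings of cancellative semigroups, \emph{Glasgow Math. J.} 35 (1993), 1--12.

\bibitem{PaBook} D.~S. Passman, \emph{The Algebraic Structure of Group Rings}, Wiley, 1977.

\bibitem{PaCanc} D.~S. Passman, Cancellative group-graded rings, in \emph{Methods in Ring Theory}, Reidel, 1984, 403--414.

\bibitem{Pa84} D.~S. Passman, Infinite crossed products and group-graded rings, \emph{Trans. Amer. Math. Soc.} 284 (1984), 707--727.

\bibitem{Quinn} D. Quinn, Group-graded rings and duality, \emph{Trans. Amer. Math. Soc.} 292 (1985), 155--167.

\end{thebibliography}

\end{document}
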